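\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\sm}{\setminus}

\begin{document}

\title[One reduction for Poisson generic numbers]{One reduction for the completeness theorems\\ on Poisson generic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becher, Jackson, Kwietniak and Mance proved that the Poisson generic numbers in a base $b\ge 2$ form a $\bP^0_3$-complete set, that the normal numbers which are not Poisson generic form a set complete for differences of $\bP^0_3$ sets, and that both statements hold effectively. We derive all four theorems from one short counting lemma. The reduction replaces by zeros the digits of a fixed Poisson generic number along finite arithmetic progressions. The span of the progressions decides Poisson genericity, and their step decides normality.
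\end{abstract}

\maketitle

\noindent
{\bf Keywords}: Poisson genericity; Borel normality; Borel hierarchy; difference hierarchy.
\medskip

\noindent
{\bf MSC Classification}: 03E15; 11K16.
\medskip

\section{Introduction and statement of results}

Poisson genericity is a notion of randomness for digit expansions due to Zeev Rudnick. It asks that, for large $k$, the number of times a random word of length $k$ appears among the first $\lambda b^k$ digits be approximately Poisson with mean $\lambda$. Peres and Weiss showed that almost every real number has this property, and that it is strictly stronger than Borel normality; see \cite{Weiss,ABM,BSH}.

An integer base $b\ge 2$ is fixed throughout. Let $x=x_1x_2\ldots$ be a sequence of digits from $\{0,\ldots,b-1\}$. Its \emph{$k$-window at position $n\ge1$} is the word $x_n\ldots x_{n+k-1}$. For a real $\lambda>0$ and an integer $j\ge0$, let $Z^\lambda_{j,k}(x)$ be the proportion of the $b^k$ words of length $k$ that are the $k$-window of $x$ at exactly $j$ positions $n\le\lambda b^k$.\footnote{This is the convention of \cite{ABM,BSH}. One more position is allowed in \cite{BJKM}, which changes $Z^\lambda_{j,k}$ by at most $b^{-k}$ and does not affect limits.}

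\begin{defn}[Poisson generic number]
The sequence $x$ is \emph{$\lambda$-Poisson generic} if
\[
\lim_{k\to\infty}Z^\lambda_{j,k}(x)=e^{-\lambda}\frac{\lambda^j}{j!}\qquad\text{for all } j\ge0,
\]
and \emph{Poisson generic} if this holds for all $\lambda>0$. We write $\sP_b$ for the set of reals whose fractional part has a Poisson generic base-$b$ expansion.
\end{defn}

\begin{defn}[Borel normal number]
The sequence $x$ is \emph{normal} if each word $w$ is the $|w|$-window of $x$ at $b^{-|w|}N+o(N)$ positions $n\le N$, as $N\to\infty$. We write $\sN_b$ for the corresponding set of reals.
\end{defn}

An eventually constant sequence has neither property, because its number of distinct $k$-windows is bounded in $k$. So the ambiguity in the expansion of the $b$-adic rationals $a/b^n$ does not matter, and we identify a digit sequence with the real it represents.

Our terminology for the Borel hierarchy is that of \cite{Kechris}. A set is $\bP^0_3$ if it has the form $\bigcap_n\bigcup_m F_{n,m}$ with all $F_{n,m}$ closed. It is in the lightface class $\Pi^0_3$ if the complements of the $F_{n,m}$ can be taken to be uniformly computably enumerable unions of basic open sets. The classes $D_2\text{-}\bP^0_3$ and $D_2\text{-}\Pi^0_3$ consist of the differences $A\sm B$ of two sets in the respective class. A set $S$ is \emph{hard} for a class if every subset of $\ww$ in the class equals $f^{-1}(S)$ for some map $f$ that is continuous (boldface classes) or computable (lightface classes). It is \emph{complete} if it also belongs to the class.

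The purpose of this note is to give a simpler proof of the following four theorems of Becher, Jackson, Kwietniak and Mance \cite{BJKM}.

\begin{thm}\label{bold}
The set $\sP_b$ is complete for $\bP^0_3$.
\end{thm}

\begin{thm}\label{d2bold}
The set $\sN_b\sm\sP_b$ is complete for $D_2\text{-}\bP^0_3$.
\end{thm}

\begin{thm}\label{light}
The set $\sP_b$ is complete for $\Pi^0_3$.
\end{thm}

\begin{thm}\label{d2light}
The set $\sN_b\sm\sP_b$ is complete for $D_2\text{-}\Pi^0_3$.
\end{thm}

Our reductions take values in $[0,1)$, so the theorems hold both in the unit interval and in the real line. The proof also gives the following.

\begin{cor}\label{between}
Every set $S$ with $\sP_b\subseteq S\subseteq\sN_b$ is hard for $\bP^0_3$ and for $\Pi^0_3$.
\end{cor}

From \cite{BJKM} we take the general plan: alter a Poisson generic number on intervals near powers of $b$, bound the number of windows affected, and detect a failure of genericity by a shortage of new words. The difference is in the alteration. The proof of Theorem~\ref{d2bold} in \cite{BJKM} inserts blocks of zeros to spoil normality, and copies of earlier blocks to spoil Poisson genericity. To keep the copies compatible with normality, it uses a rapidly growing sequence of scales and a large deviation estimate for the starting number. Theorem~\ref{bold} has its own construction, and the effective theorems are proved with scales that depend on the input.

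We use a single operation, which writes a zero at every $d$-th position of an interval. If $d$ is large, the changes are too sparse to affect normality. But as long as $d\le\sqrt k$, they leave only $o(b^k)$ possible $k$-windows in the interval, which Poisson genericity detects. No digits are copied, no scales have to be chosen, and no probability estimate is needed. Any Poisson generic number can serve as the starting point, so the same map proves the effective theorems. The only results on Poisson genericity that we quote are Facts~\ref{pw} and~\ref{comp} below, both of which precede \cite{BJKM} and are cited there.

The study of such questions began with the theorem of Ki and Linton \cite{KL} that the normal numbers are $\bP^0_3$-complete. The idea of changing digits on a set of controlled density goes back to their work. Becher, Heiber and Slaman \cite{BHS} treated absolute normality, including the effective case, and Beros \cite{Beros} obtained $D_2\text{-}\bP^0_3$-complete sets from normality of different orders. Two other papers are close in spirit to our argument. Tomaszewski \cite{Tom} uses changes of density zero to control the longest run of ones while preserving normality. Hochman and Paviato \cite{HP} show that a slowly vanishing bias in independent random digits can destroy Poisson genericity.

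\section{Boldface}

The following fact provides a number that is both Poisson generic and normal.

\begin{fact}[Peres and Weiss; see {\cite[Corollary 1]{ABM}} and {\cite[Corollary 2]{BSH}}]\label{pw}
Lebesgue almost every real is in $\sP_b$, and $\sP_b\subseteq\sN_b$.
\end{fact}

Adding or deleting one entry in a list of words changes by at most one the number of words listed exactly $j$ times. Hence
\begin{align}
|Z^\lambda_{j,k}(x)-Z^{\lambda'}_{j,k}(x)|&\le|\lambda-\lambda'|+b^{-k},\label{lambda}\\
|Z^\lambda_{j,k}(x)-Z^\lambda_{j,k}(y)|&\le 2Mb^{-k},\label{windows}
\end{align}
where $M$ is the number of positions $n\le\lambda b^k$ at which $x$ and $y$ have different $k$-windows. We also use that, for positive numbers $t_i$,
\begin{equation}\label{sum}
t_i\to\infty\quad\text{implies}\quad\sum_{i=1}^k \frac{b^i}{t_i}=o(b^k).
\end{equation}
Indeed, for each $\epsilon>0$ the sum is at most a constant plus $\epsilon\sum_{i\le k}b^i\le2\epsilon b^k$.

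\begin{lem}\label{main}
Let $x$ be Poisson generic, and let $c_k,d_k$ be integers with $1\le c_k\le d_k\le\sqrt k$ for all $k\ge1$. Consider the disjoint intervals of positions
\[
I_k=\big(b^k,\ (1+1/c_k)\,b^k\big],
\]
and define
\[
y_n=\begin{cases}0&\text{if $n\in I_k$ and $d_k$ divides $n$, for some $k$},\\ x_n&\text{otherwise.}\end{cases}
\]
Then
\begin{enumerate}
\item[(a)] $y$ is Poisson generic if and only if $c_k\to\infty$;
\item[(b)] $y$ is normal if and only if $d_k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $c_k\to\infty$. Fix $\lambda>0$ and an integer $r$ with $b^r\ge\lambda+1$. A $k$-window at a position $n\le\lambda b^k$ ends before $b^{k+r}$, so it can meet $I_i$ only if $i<k+r$. At most $b^i/c_i+k$ windows of length $k$ meet $I_i$. Thus, by \eqref{sum}, the number $M$ in \eqref{windows} satisfies
\[
M\le\sum_{i<k+r}\Big(\frac{b^i}{c_i}+k\Big)=o(b^k).
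\]
So $Z^\lambda_{j,k}(y)$ and $Z^\lambda_{j,k}(x)$ have the same limit for every $j$, and $y$ is Poisson generic.

Otherwise, some value $c$ equals $c_k$ for infinitely many $k$. Consider such a $k$. A $k$-window of $y$ lying inside $I_k$ has at least $\lfloor k/d_k\rfloor\ge\lfloor\sqrt k\rfloor$ forced zeros, at places determined by its starting position modulo $d_k$. So there are at most $d_k\,b^{k-\lfloor\sqrt k\rfloor}$ distinct such windows. Fewer than $k$ other windows start in $I_k$. A word counted by $Z^1_{0,k}(y)$ but not by $Z^{1+1/c}_{0,k}(y)$ is a window starting in $I_k$, and therefore
\[
Z^1_{0,k}(y)-Z^{1+1/c}_{0,k}(y)\le\sqrt k\,b^{-\lfloor\sqrt k\rfloor}+kb^{-k}.
\]
The right side tends to $0$. If $y$ were Poisson generic, the left side would tend to $e^{-1}-e^{-1-1/c}>0$.

\medskip
(b) Suppose $d_k\to\infty$. At most $b^i/d_i+1$ digits are changed in $I_i$. By \eqref{sum}, for $b^k<N\le b^{k+1}$ the number of changes among the first $N$ digits is at most
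\[
\sum_{i\le k}\Big(\frac{b^i}{d_i}+1\Big)=o(N).
\]
Each change affects at most $\ell$ windows of a given length $\ell$. Since $x$ is normal by Fact~\ref{pw}, so is $y$.

Otherwise, some value $d$ equals $d_k$ for infinitely many $k$. For such a $k$ we have $c_k\le d$, so $I_k$ contains $J_k=(b^k,(1+1/d)b^k]$, and every $d$-window of $y$ inside $J_k$ contains a zero. Hence the word consisting of $d$ ones starts at fewer than $d$ positions of $J_k$. If $y$ were normal, it would start at $(b^{-d}/d+o(1))\,b^k$ positions of $J_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{bold} and~\ref{d2bold}]
\emph{Membership.} As observed in \cite{ABM}, rational values of $\lambda$ suffice in the definition of $\sP_b$. This follows from \eqref{lambda} and the continuity of $\lambda\mapsto e^{-\lambda}\lambda^j/j!$. So $x\in\sP_b$ if and only if $x$ is not a $b$-adic rational and
\begin{equation}\label{formula}
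\forall\lambda\in\mathbb Q^+\ \forall j\ \forall m\ge1\ \exists K\ \forall k\ge K\quad
\Big|Z^\lambda_{j,k}(x)-e^{-\lambda}\frac{\lambda^j}{j!}\Big|\le\frac1m .
\end{equation}
The inequality depends only on the first $N=\lfloor\lambda b^k\rfloor+k$ digits. Away from the $b$-adic rationals, it is thus equivalent to a closed condition: $x$ avoids all intervals $(a/b^N,(a+1)/b^N)$ on which it fails. Hence $\sP_b$ is $\bP^0_3$. The same argument applies to $\sN_b$, and so $\sN_b\sm\sP_b$ is $D_2\text{-}\bP^0_3$.

\medskip
\emph{Hardness.} Fix $x\in\sP_b\cap[0,1)$, and let $A,B\subseteq\ww$ be $\bP^0_3$ sets. The set
\[
\cC=\{z\in\ww: z(k)\to\infty\}
\]
is $\bP^0_3$-complete \cite[Section 23.A]{Kechris}, so there are continuous maps $g,h\colon\ww\to\ww$ with $A=g^{-1}(\cC)$ and $B=h^{-1}(\cC)$. Given $z\in\ww$, put
\[
d_k=\min\big\{g(z)(k)+1,\ \lfloor\sqrt k\rfloor\big\},\qquad
c_k=\min\big\{h(z)(k)+1,\ d_k\big\},
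\]
and let $f(z)$ be the number $y$ of Lemma~\ref{main}. Then $0\le f(z)\le x<1$. Each digit $y_n$ depends on at most one pair $(c_k,d_k)$, so $f$ is continuous. Now $d_k\to\infty$ exactly when $z\in A$, and $c_k\to\infty$ exactly when $z\in A\cap B$. By Lemma~\ref{main},
\begin{equation}\label{pair}
f^{-1}(\sN_b)=A\qquad\text{and}\qquad f^{-1}(\sP_b)=A\cap B.
\end{equation}
Therefore $f^{-1}(\sN_b\sm\sP_b)=A\sm B$, which proves Theorem~\ref{d2bold}. Taking $B=A$ proves Theorem~\ref{bold}.
\end{proof}

\section{Lightface refinements}

The reduction stays the same. We only need to choose $x$, $g$ and $h$ computable.

\begin{fact}[\'Alvarez, Becher and Mereb {\cite[Theorem 2]{ABM}}]\label{comp}
For every $b\ge2$ there is a computable Poisson generic sequence of base-$b$ digits.
\end{fact}

In \cite{BJKM} such a sequence is constructed again, using the estimates of \cite{ABM}. We need nothing about it beyond its existence.

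The set $\cC$ is well known to be $\Pi^0_3$-hard, and we recall the argument. Let $A\subseteq\ww$ be defined by $\forall n\,\exists m\,\forall t\ R(z,n,m,t)$ with $R$ decidable. Let $m_n(k)$ be the least $m\le k$ such that $R(z,n,m,t)$ holds for all $t\le k$, or $k+1$ if there is none. Then $z\in A$ if and only if every sequence $m_n$ is eventually constant. Let $g(z)(k)$ be the least $n<k$ with $m_n(k+1)\ne m_n(k)$, or $k$ if there is none. The map $g$ is computable, and $A=g^{-1}(\cC)$.

\begin{proof}[Proof of Theorems~\ref{light} and~\ref{d2light}]
For rational $\lambda$, the number $e^{-\lambda}\lambda^j/j!$ is computable uniformly in $\lambda$ and $j$. So the intervals on which the inequality in \eqref{formula} fails can be enumerated uniformly in $\lambda,j,m,k$. The complement of the $b$-adic rationals is $\Pi^0_2$. Hence $\sP_b$ is $\Pi^0_3$, and in the same way so is $\sN_b$.

Given $\Pi^0_3$ sets $A,B\subseteq\ww$, take computable reductions $g,h$ of them to $\cC$, and take $x$ from Fact~\ref{comp}. The digits of $f(z)$ are then computable from $z$, so $f$ is computable. Both theorems follow from \eqref{pair} as before.
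\end{proof}

\begin{proof}[Proof of Corollary~\ref{between}]
With $B=A$, equation \eqref{pair} gives
\[
A=f^{-1}(\sP_b)\subseteq f^{-1}(S)\subseteq f^{-1}(\sN_b)=A.\qedhere
\]
\end{proof}

\end{document}
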